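# Convergence of discretized light-cone quantization for massive gauge theories in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discretized light-cone quantization (DLCQ) replaces the mass operator of a two-dimensional gauge theory by a finite matrix depending on an integer $K$. We prove that the method converges for every compact connected gauge group, every fermion representation, all couplings, and all positive masses. The particle number is not truncated. An explicit isometry intertwines the discrete and continuum resolvents up to $O(K^{-\gamma})$ in operator norm. Consequently there are no spurious eigenvalues, no part of the spectrum is lost, and isolated masses and their wave functions converge at a polynomial rate. For the 't Hooft equation with light quarks we prove that the exact rate is $K^{-2\beta}$, as observed numerically by van de Sande.

**Keywords:** light-cone quantization, continuum limit, resolvent convergence, spectral pollution, 't Hooft equation.

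**2020 Mathematics Subject Classification:** 47A58, 47A10, 81T13 (81T27, 65R20).

## 1 Introduction

We first define the operators to be compared.

**Assumption.** A compact connected Lie group $G$ acts orthogonally on $\mathbf R^D$. The matrices $T^a$ are its Hermitian generators on $\mathbf C^D$, for a basis of the Lie algebra that is orthonormal in some invariant inner product. The real matrix $\mathfrak m$ is positive definite and commutes with $G$.

The inner product fixes the coupling constants, and the eigenvalues of $\mathfrak m$ are the squared fermion masses.

Let $K$ be a positive integer, the *harmonic resolution*, and put $h=2/K$. The parity of $K$ is fixed throughout; it selects the bosonic or the fermionic states. Momenta $p$ range over $h(\mathbf Z+\frac12)$, momentum transfers $k$ range over $h\mathbf Z$, and an integral means $h$ times a sum. The value $h=0$ denotes the continuum, with Lebesgue measure.

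Let $\mathcal K_h$ be the Hilbert space of sequences $\Phi=(\Phi_n)$, where $n\ge1$ has the parity of $K$. Here $\Phi_n$ is an antisymmetric function on the hyperplane $p_1+\dots+p_n=1$, with values in the $G$-invariant vectors of $(\mathbf C^D)^{\otimes n}$. A function on a hyperplane is always integrated over all its variables but one. Let $\Pi$ be multiplication by the indicator function of $\{\text{all }p_i>0\}$. The physical space is $\mathcal H_h=\Pi\mathcal K_h$.

With the annihilation operators $(b(p)\Phi)_n=\sqrt{n+1}\,\Phi_{n+1}(p,\cdot)$, which have $D$ components, define
$$
\rho^a(k)=\int b(p)^*\cdot T^ab(p+k)\,dp,\qquad A^a(k)=\frac12\int_0^k b(k-p)\cdot T^ab(p)\,dp .
$$
Thus $(\rho^a(k)\Phi)(p)=\sum_iT_i^a\Phi(p+ke_i)$. For $k>0$ the gauge current is $\Pi\rho^a(k)+A^a(k)$. Write
$$
(F,F')_*=\sum_a\int_{k>0}\langle F^a(k),F'^a(k)\rangle\,\frac{dk}{k^2}.
$$
Here $F$ and $F'$ are functions on the hyperplanes $k+p_1+\dots+p_n=1$, so for $n=0$ the integral is evaluation at $k=1$. The squared mass operator $M_h^2$ on $\mathcal H_h$ is the self-adjoint operator of the form
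$$
q_h[\Phi]=\Big\langle\Phi,\sum_i\frac{\mathfrak m_i}{p_i}\Phi\Big\rangle+\|(\Pi\rho+A)\Phi\|_*^2 ,\tag{1.1}
$$
taken on its maximal domain.

For $h=0$ this is the light-front mass operator. For $h>0$ the space $\mathcal H_h$ is finite dimensional, and $M_h^2$ is the standard DLCQ matrix with antiperiodic fermions; compare [6, (4.7)]. Put $R_h=(M_h^2)^{-1}\Pi$.

**Theorem.** *There are isometries $J_h:\mathcal K_h\to\mathcal K_0$ and constants $\gamma,C>0$ such that*
$$
\|R_0J_hf-J_hR_hf\|\le CK^{-\gamma}\|f\|,\qquad f\in\mathcal H_h .
$$
*Every eigenvalue of $M_h^2$ in a fixed bounded interval lies within $O(K^{-\gamma})$ of $\sigma(M_0^2)$. Every point of $\sigma(M_0^2)$ is a limit of such eigenvalues. Isolated eigenvalues of finite multiplicity and their eigenspaces are approximated at the rate $K^{-\gamma}$, with the correct multiplicity.*

The precise statements are Theorems 5.1 and 5.2. They apply, with any number of flavors and arbitrary positive masses, to:

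- the massive Schwinger model, studied by DLCQ in [7];
- $SU(N)$ chromodynamics with fundamental quarks at finite $N$, including baryons [12];
- $SU(N)$ gauge theory with adjoint Majorana fermions [5], whose large $N$ version was studied in [3].

DLCQ goes back to Maskawa and Yamawaki [14] and to Pauli and Brodsky [16]. See [1] for a review and [4, 13] for recent computations. In practice one diagonalizes at finite $K$ and extrapolates. The validity of the limit has been debated [10, 19], and it has been checked in perturbation theory for scalar fields [9]. We know of no earlier proof of convergence for (1.1).

The question of the rate was open even for the two-particle equation of 't Hooft [11], whose self-adjoint realization is treated in [8]. Van de Sande [17] found numerically that the error is of order $K^{-2\beta}$, where $\beta$ is the endpoint exponent of the wave function, and noted that a proof was lacking. Theorem 6.3 gives one.

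For Schrödinger operators, Nakamura and Tadano [15] embed the lattice in the continuum by multiplying the Fourier transform by a function whose squared translates sum to one. Cornean, Garde, and Jensen [2] extended the resulting comparison of symbols to nonlocal multipliers and deduced spectral estimates. We use this type of embedding and comparison. The theorems of [2, 15] require scalar elliptic symbols and continuous potentials. In (1.1) the symbol is matrix valued and not elliptic, the potential has a critical singularity, and the particle number is neither conserved nor bounded. The main new step is a regularity estimate that is uniform in the particle number.

Massless fermions are not covered, and we do not determine the best $\gamma$ for (1.1). We also do not compare $M_0^2$ with equal-time quantization.

Section 2 contains the basic estimates on the forms, and Section 3 the regularity estimate. Section 4 constructs $J_h$. The main results are proved in Section 5, and Section 6 treats the 't Hooft equation.

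## 2 Estimates for the forms

In Sections 2–5, constants $C$ (also in exponents) and the constants in $\lesssim$ depend only on the data in the Assumption, unless stated otherwise. Sums over $a$ are implied. We write $\langle B\rangle_\Phi=\langle\Phi,B\Phi\rangle$, and use one letter for a closed form and its operator.

For positive momenta let $V(p)=\sum_i1/p_i$. Let $\mathcal H_h(t)$ consist of the vectors in $\mathcal H_h$ supported in $\{V\le t\}$. On this set $p_i\ge1/t$ and $n^2\le t$.

The first estimate uses the Pauli principle to avoid factors of $n$.

**Lemma 2.1.** *Let $r\ge0$ and $r'$ be momentum transfers, and let $c(p)$ be either $b(p+r')$ or $b(r'-p)^*$. For a matrix $\Gamma$ with $\|\Gamma\|\lesssim1$ put*
$$
B(k)=\int_0^kc(k-p)\cdot\Gamma b(p+r)\,dp .
$$
*For $\delta\ge0$ and antisymmetric $\Phi$ of any fixed total momentum,*
$$
\|1_{k>\delta}B\Phi\|_*^2\lesssim\Big\langle\sum_{i:\,p_i>r}\frac1{\max(p_i-r,\delta)}\Big\rangle_\Phi .
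$$

*Proof.* For $\Lambda>0$ let $b_\Lambda=\int_0^\Lambda b(p+r)\,dp$ and $c_\Lambda=\int_0^\Lambda c(p)\,dp$. The components of $b_\Lambda\Phi$ lie in the full Fock space, where the total momentum is unconstrained. We have $\|b_\Lambda\Phi\|^2=\langle N_\Lambda\rangle_\Phi$, where $N_\Lambda$ counts the momenta in $(r,r+\Lambda)$. By the anticommutation relations, the components of $c_\Lambda$ have norm at most $(2\Lambda)^{1/2}$.

The vectors $B(k)\Phi$, $0<k\le\Lambda$, are restrictions of $c_\Lambda\cdot\Gamma b_\Lambda\Phi$ to distinct values of the total momentum. Hence
$$
\int_0^\Lambda\|B(k)\Phi\|^2dk\lesssim\Lambda\langle N_\Lambda\rangle_\Phi .
$$
Multiply by $2\Lambda^{-3}$ and integrate over $\Lambda>\delta$ with Lebesgue measure. ∎

Define $Q[\Phi]=\|\Pi\rho\Phi\|_*^2$ on $\mathcal H_h$ and $W_h[\Phi]=\|\rho\Phi\|_*^2$ on $\mathcal K_h$. On their maximal domains these forms are closed, by Fatou's lemma. They are densely defined because $\rho(0)\Phi=0$. For $k>0$ we have $\Pi\rho(k)=\Pi\rho(k)\Pi$, so
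$$
Q[\Pi\Phi]\le W_h[\Phi].\tag{2.1}
$$

For $\Phi\in\mathcal H_h$ we have $(1-\Pi)\rho^a(k)\Phi=X^a(k)\Phi$, where
$$
X^a(k)=\int_0^kb(p-k)^*\cdot T^ab(p)\,dp .
$$
Lemma 2.1 gives $\|A\Phi\|_*^2+\|X\Phi\|_*^2\lesssim\langle V\rangle_\Phi$. Therefore
$$
q_h\asymp V+Q\asymp V+W_h\quad\text{on }\mathcal H_h.\tag{2.2}
$$
In particular, $q_h$ is closed and $q_h[\Phi]\gtrsim\|\Phi\|^2$.

The contributions of different particles to $X(k)\Phi$ have disjoint supports. Put $\mathfrak c=T^aT^a$ and $\sigma_h(p)=\int_{k>p}k^{-2}dk=p^{-1}+O(hp^{-2})$. Then
$$
\begin{aligned}
q_h(v,u)={}&W_h(v,u)+\Big\langle v,\sum_i\big(\mathfrak m_i/p_i-\mathfrak c_i\sigma_h(p_i)\big)u\Big\rangle\\
&+(Av,Au)_*+(Av,\rho u)_*+(\rho v,Au)_* .
\end{aligned}\tag{2.3}
$$

### 2.1 The symbols

Let $\hat\Phi_n(y)=\int e^{ip\cdot y}\Phi_n(p)\,dp$, and let $L=2\pi/h$. The modulus of $\hat\Phi_n$ is invariant under a common translation of the $y_i$. For $h>0$ it is also $L$-periodic in each $y_i$. Plancherel's formula holds on the corresponding quotient of $\mathbf R^n$.

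The operator $\rho^a(k)$ becomes multiplication by $\sum_iT_i^ae^{-iky_i}$. On invariant vectors this equals $ik\hat E^a(k)$, where
$$
E^a(x)=\sum_{i:\,y_i<x}T_i^a,\qquad \hat E^a(k)=\int_{\min y}^{\max y}e^{-ikx}E^a(x)\,dx .
$$
Let $\Omega=\{y:\max y-\min y<L\}$.

**Lemma 2.2.** *The operator $W_h$ is a Fourier multiplier. Its symbol is Lipschitz in each $y_i$ with constant $Cn$, and on invariant vectors $\xi$,*
$$
W_0(y)=\pi\int E(x)^2dx,\qquad W_h(y)=W_0(y)-\tfrac h2\hat E(0)^2\quad(y\in\Omega),\tag{2.4}
$$
$$
\|\hat E(k)\xi\|\lesssim\|W_0(y)\xi\|\qquad(k\in\mathbf R).\tag{2.5}
$$

*Proof.* Since $\sum_iT_i^a\xi=0$, the symbol is $-\sum_{i,j}T_i^aT_j^a\,\omega_h(y_i-y_j)$. Here
$$
\omega_h(x)=\int_{k>0}\frac{1-\cos kx}{k^2}\,dk=\frac\pi2|x|-\frac h4x^2,\qquad|x|\le L,
$$
and $\omega_h$ is periodic if $h>0$. This gives the Lipschitz bound. Parseval's formula on the line and on the circle gives (2.4), because $\|\hat E(k)\xi\|$ is even in $k$.

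Each $E(x)^2$ is the Casimir operator of a representation of the compact group $G$. Its spectrum therefore lies in $\{0\}\cup[c_0,\infty)$, with $c_0>0$ independent of $n$. The sets $\{i:y_i<x\}$ are nested, so the three matrices $E(x)^2$, $E(x')^2$, and $E^a(x)E^a(x')$ commute. The third vanishes on the kernels of the first two. Let $\Theta$ be the product of the range projections of the first two. Then
$$
|\langle E^a(x)\xi,E^a(x')\xi\rangle|\le\|E(x)\Theta\xi\|\,\|E(x')\Theta\xi\|\le c_0^{-1}\langle\xi,E(x)^2E(x')^2\xi\rangle .
$$
Integration in $x$ and $x'$ proves (2.5). ∎

### 2.2 Momentum cutoffs

For $t\ge1$ let $\eta_t=\min(V/t,1)$.

**Lemma 2.3.** *Let $\Phi\in\mathcal H_h$, and let $F$ be a fixed Lipschitz function on $[0,1]$. Then, with a constant depending also on $F$,*
$$
Q[F(\eta_t)\Phi]\lesssim Q[\Phi]+t\langle\eta_t^{3/2}\rangle_\Phi .\tag{2.6}
$$
*If $\Phi$ is in the operator domain of $Q$, then*
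$$
Q[\eta_t\Phi]\lesssim\|Q\Phi\|\,\|\eta_t^2\Phi\|+t\langle\eta_t^{3/2}\rangle_\Phi .\tag{2.7}
$$

*Proof.* Write $\eta=\eta_t$. For positive $p$ put
$$
c_i=\eta(p)-\eta(p+ke_i)\ge0,\qquad \Delta(k,p)=\sum_ic_i|\Phi(p+ke_i)| .
$$
We claim that $\|\Delta\|_*^2\lesssim t\langle\eta^{3/2}\rangle_\Phi$.

Let $x_i=1/p_i-1/(p_i+k)$. Concavity of $\min(\cdot/t,1)$ gives $c_i\le x_i/V(p)$. If $c_i\ne0$, then $V(p+ke_i)<t$, and hence $x_i\le\min(1,kt)/p_i$. Thus $\sum_ic_i\le\min(1,kt)$. We also have $c_i\le\min(1,x_i/t)$. The Cauchy–Schwarz inequality and a change of variables give
$$
\|\Delta\|_*^2\le\Big\langle1_{V<t}\sum_i\int_0^{p_i}\min(1,kt)\min\Big(1,\frac{k}{tp_i(p_i-k)}\Big)\frac{dk}{k^2}\Big\rangle_\Phi .
$$
Bound the two minima by the powers $3/8$ and $7/8$ of their second entries. The integral is at most
$$
t^{-1/2}p_i^{-7/8}\int_0^{p_i}k^{-3/4}(p_i-k)^{-7/8}dk\lesssim t^{-1/2}p_i^{-3/2}.
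$$
For $h>0$ the sum is bounded by the Lebesgue integral, by convexity. Since $\sum_ip_i^{-3/2}\le V^{3/2}$, the claim follows.

Pointwise, $|[\Pi\rho,F(\eta)]\Phi|\lesssim\Delta$, which gives (2.6). Since $\eta(p+ke_i)\le\eta(p)$, we also have $|[\Pi\rho,\eta^2]\Phi|\lesssim\eta\Delta$. Hence
$$
\|\eta\Pi\rho\Phi\|_*^2\le|Q(\Phi,\eta^2\Phi)|+C\|\eta\Pi\rho\Phi\|_*\|\Delta\|_* ,
$$
and (2.7) follows. ∎

We also need smooth cutoffs. Fix $\zeta\in C_0^\infty((-1,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]$. Choose smooth functions $\mu_t\ge0$ on $\mathbf R$ such that:

- $\mu_t(p)=1/p$ on $[1/(2t),1]$, and $\mu_t\ge2t$ on $(-\infty,1/(2t)]$;
- $\mu_t=3t$ outside $[0,2]$, and $\|\mu_t\|_{C^3}\lesssim t^C$.

Put $Y_t=\sum_i\mu_t(p_i)$ and $Z_t=\zeta(Y_t/t)$. At total momentum one, $Z_t=\zeta(2\eta_{2t})\Pi$. Thus $Z_t$ maps $\mathcal K_h$ into $\mathcal H_h(2t)$ and is the identity on $\mathcal H_h(t)$. By (2.1), (2.2), and (2.6),
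$$
q_h[Z_t\psi]\lesssim W_h[\psi]+\langle\min(Y_t,2t)\rangle_\psi,\qquad\psi\in\mathcal K_h.\tag{2.8}
$$

**Lemma 2.4.** *Let $U$ be a closed operator between $L^2$ spaces of functions of $n$ momenta. Suppose that $e^{iwp_i}$ preserves its domain and $\|[U,e^{iwp_i}]\|\le\kappa(1+|w|)$ for all $i,w$. Then the commutators of $U$ with $\mu_t(p_i)$, $Y_t$, and $Z_t$ have norm $\lesssim\kappa nt^C$.*

*Proof.* For $\mu_t(p_i)$ and $Y_t$, apply Fourier inversion to $\mu_t-3t$. The same argument bounds the commutator with $e^{i\lambda\mu_t(p_i)/t}$ by $C\kappa(1+|\lambda|)^3t^C$. Now write
$$
Z_t=\int\check\zeta(\lambda)\prod_ie^{i\lambda\mu_t(p_i)/t}d\lambda,
$$
where $\check\zeta$ is a Schwartz function, and commute through the unitary factors one at a time. ∎

In particular, Lemma 2.2 shows that on $n$-particle states
$$
\|[W_h,Z_t]\|\lesssim n^2t^C.\tag{2.9}
$$

## 3 Regularity of the continuum resolvent

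Write $\|\psi\|_{(t)}^2=W_0[\psi]+t\|\psi\|^2$. In the next lemma all vectors belong to the relevant form domains.

**Lemma 3.1.** *Let $d\in\mathcal H_h(t)$, $z\in\mathcal H_h$, and $I\subset(1/t,\infty)$ be an interval. Then*
$$
|(Ad,Az)_*|\lesssim t\|d\|\|z\|,\qquad|(1_I\rho d,Az)_*|\lesssim t^{1/2}\|1_I\rho d\|_*\|z\|.\tag{3.1}
$$
*If $h=0$ and $\psi\in\mathcal K_0$, then*
$$
|(Ad,\rho\psi)_*|+|(Xd,\rho\psi)_*|\lesssim t^{1/2}\|d\|_{(t)}\|\psi\|.\tag{3.2}
$$

*Proof.* Put $\delta=1/t$ and $V_t=\sum_{p_i>0}\min(1/p_i,t)$. Both $A(k)d$ and $X(k)d$ vanish for $k\le\delta$. On the supports of $A(k)d$ and $\rho(k)d$ we have $V_t\le2t$. Removing a pair lowers $V_t$ by at most $2t$. We may therefore replace $z$ by $1_{V_t\le4t}z$ in (3.1), which then follows from Lemma 2.1.

For (3.2), let $g^a(k)$ be supported in $k>\delta$, and put $\|g\|^2=\int\|g(k)\|^2dk$. We claim that
$$
\Big\|\int\rho^a(k)^*g^a(k)\frac{dk}k\Big\|^2\lesssim\frac{\|g\|^2}\delta+\int_0^\infty\frac{\|\rho(r)g\|^2}{(r+\delta)^2}dr.\tag{3.3}
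$$
We have $[\rho^a(k),\rho^b(l)^*]=if^{abc}\rho^c(k-l)$, where $f^{abc}$ are the structure constants. So the left side of (3.3) equals
$$
\iint\Big(\langle\rho^b(l)g^a(k),\rho^a(k)g^b(l)\rangle+if^{abc}\langle g^a(k),\rho^c(k-l)g^b(l)\rangle\Big)\frac{dk\,dl}{kl}.
$$
By Cauchy–Schwarz, the first term contributes at most $\int_\delta^\infty\|\rho(l)g\|^2l^{-2}dl$. In the second we may assume $k=l+r$ with $r>0$, by symmetry. Its integrand is then bounded by
$$
C\,\frac{\|g(l+r)\|}{l}\cdot\frac{\|\rho(r)g(l)\|}{r+\delta}.
$$
Another application of Cauchy–Schwarz proves (3.3).

Take $g(k)=B(k)d/k$, with $B=A$ or $B=X$. Then $\|g\|^2\lesssim t\|d\|^2$. Write
$$
\rho(r)B(k)d=B(k)\rho(r)d+[\rho(r),B(k)]d .
$$
By Lemma 2.1 and $V_t\le2t$, the first term contributes $\lesssim tW_0[d]$ to (3.3). Moreover,
$$
[\rho^a(r),b(p)]=-T^ab(p+r),\qquad[\rho^a(r),b(p)^*]=b(p-r)^*T^a .
$$
The commutator is thus a sum of two operators covered by Lemma 2.1, with shifts $0$ and $r$ in the right factor. Splitting at $r=p/2$ shows that
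$$
\int_0^\infty\Big(\frac1p+\frac{1_{r<p}}{\max(p-r,\delta)}\Big)\frac{dr}{(r+\delta)^2}\lesssim\frac1{\delta p}.
$$
So the commutator contributes $\lesssim t\langle V\rangle_d\le t^2\|d\|^2$. This proves (3.2). ∎

**Proposition 3.2.** *There is $s>0$ with the following property. For every unit vector $g\in\mathcal K_0$ and every $t\ge4$ there is $v\in\mathcal H_0(t)$ with*
$$
q_0[R_0g-v]\lesssim t^{-2s},\qquad\|W_0v\|\lesssim t^C.
$$

*Proof.* We bound the energy above a given scale by the energy near that scale, and conclude by Widman's hole-filling argument [18].

*Step 1: decomposition into scales.* Let $\Psi=R_0g$, $t_j=2^j$, and $P_j=1_{Q\le t_j}$. Put
$$
u_j=(1-\eta_{t_j})P_j\Psi,\qquad z_j=\Psi-u_j,\qquad d_j=u_j-u_{j-1}.
$$
Then $u_0=0$ and $u_j,d_j\in\mathcal H_0(t_j)$. Define
$$
\varepsilon_j^2=t_j^{-1/2}\big\langle\min(V,t_j)^{3/2}+\min(Q,t_j)^{3/2}\big\rangle_\Psi .
$$
The spectral theorem gives $\sum_j\varepsilon_j^2\lesssim q_0[\Psi]\lesssim1$ and
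$$
\sum_{l>j}\varepsilon_l^2\lesssim\varepsilon_j^2+\langle V1_{V>t_j}\rangle_\Psi+Q[(1-P_j)\Psi].\tag{3.4}
$$
For $i\le j$ we have $\varepsilon_i\le2^{(j-i)/4}\varepsilon_j$, so
$$
\sum_{i\le j}t_i^{1/2}\varepsilon_i\lesssim t_j^{1/2}\varepsilon_j.\tag{3.5}
$$

The definition of $\varepsilon_j$ implies
$$
\|(1-P_j)\Psi\|+\|\eta_{t_j}^{3/4}P_j\Psi\|\lesssim t_j^{-1/2}\varepsilon_j,\qquad\|QP_j\Psi\|\le t_j^{1/2}\varepsilon_j .
$$
Using (2.7) and then (2.2), we obtain
$$
Q[\eta_{t_j}P_j\Psi]\lesssim\varepsilon_j^2,\qquad t_j^{1/2}\|z_j\|+\|d_j\|_{(t_j)}\lesssim\varepsilon_j.\tag{3.6}
$$

*Step 2: the multiplier term.* For $\psi\in\mathcal K_0$ with $W_0[\psi]<\infty$,
$$
W_0(u_j,\psi)=\langle QP_j\Psi,\Pi\psi\rangle-Q(\eta_{t_j}P_j\Psi,\Pi\psi)+\sum_{i=1}^j(Xd_i,\rho\psi)_* .
$$
By (2.1), (3.2), (3.5), and (3.6),
$$
|W_0(u_j,\psi)|\lesssim\varepsilon_j\|\psi\|_{(t_j)}.\tag{3.7}
$$
Choosing $\psi=W_0(W_0+t_j)^{-1}u_j$ gives
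$$
\langle W_0^2(W_0+t_j)^{-1}\rangle_{u_j}\lesssim\varepsilon_j^2.\tag{3.8}
$$
Split $u_j$ according to $W_0\le t_j$ and $W_0>t_j$, and use (2.5) on the first part. Then (3.8) yields
$$
\|1_{k\le2/t_j}\rho u_j\|_*\lesssim\varepsilon_j.\tag{3.9}
$$

*Step 3: the full form.* We claim that for all $z$ in the form domain,
$$
|q_0(u_j,z)|\lesssim\varepsilon_j\big(q_0[z]^{1/2}+t_j^{1/2}\|z\|\big).\tag{3.10}
$$
The first term of (2.3) is covered by (3.7). In the next three, write $u_j=\sum_id_i$. By Lemma 3.1 and (3.6), each $d_i$ contributes $\lesssim t_i^{1/2}\varepsilon_i\|z\|$, and (3.5) applies.

For the last term $(\rho u_j,Az)_*$, use the following identity, valid for every $k>0$:
$$
u_j=\sum_{i=1}^j\big(1_{k>2/t_i}\,d_i+1_{1/t_i<k\le2/t_i}\,u_i\big)+1_{k\le1/t_j}\,u_j .
$$
By (3.1), (3.6), and (3.9), the $i$th summand again contributes $\lesssim t_i^{1/2}\varepsilon_i\|z\|$. The final term contributes $\lesssim\varepsilon_j\|Az\|_*$. This proves (3.10).

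*Step 4: hole filling.* We have $q_0[z_j]=\langle g,z_j\rangle-q_0(u_j,z_j)$. Hence (3.6) and (3.10) give
$$
q_0[z_j]\lesssim\varepsilon_j^2+2^{-j}.
$$
Now $\Psi=z_j$ on $\{V>t_j\}$, and $(1-P_j)\Psi=z_j-\eta_{t_j}P_j\Psi$. The right side of (3.4) is therefore $\lesssim\varepsilon_j^2+2^{-j}$. With $\Sigma_j=\sum_{l\ge j}\varepsilon_l^2$, this reads
$$
\Sigma_{j+1}\le C(\Sigma_j-\Sigma_{j+1})+C2^{-j}.
$$
Thus $\Sigma_{j+1}\le\frac C{C+1}\Sigma_j+2^{-j}$. Iteration gives $\varepsilon_j^2+q_0[z_j]\lesssim t_j^{-2s}$ for some $s>0$.

Finally, choose $j$ with $t/4<t_j\le t/2$, and put $v=Z_{t_j}1_{W_0\le t_j}u_j$. Then $u_j-v=Z_{t_j}1_{W_0>t_j}u_j$, so $q_0[u_j-v]\lesssim\varepsilon_j^2$ by (2.8) and (3.8). The bound on $W_0v$ follows from (2.9). ∎

**Remark 3.3.** Mollification in $p$ commutes with $W_0$. Hence smooth wave functions with finitely many particles and momenta bounded away from zero form a core for $q_0$. The minimal and maximal definitions of the continuum form agree.

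## 4 Embedding operators

For $h>0$ define $J=J_h$ by
$$
\widehat{Ju}(y)=\chi(y)\hat u(y),\qquad\chi(y)=\Big(1-\frac{\max y-\min y}L\Big)_+^{1/2}.
$$
We use the same definition for functions without symmetry, and when some variables range over $h\mathbf Z$. The map $J$ commutes with permutations and with constant matrices.

To treat changes in the particle number, we introduce
$$
(S\psi)(p_0,p_1,p')=\zeta(p_0)\psi(p_0+p_1,p'),\qquad(S^*\psi)(k,p')=\int\zeta(p_0)\psi(p_0,k-p_0,p')\,dp_0 .
$$
In a commutator with $J$, the discrete version of an operator stands to the right of $J$ and the continuum version to the left.

**Lemma 4.1.** *The map $J$ is an isometry, and*
$$
W_0[Ju]=2W_h[u],\qquad u\in\mathcal K_h,\tag{4.1}
$$
$$
\|[J,e^{iwp_i}]\|\lesssim(h|w|)^{1/2},\qquad\|[J,S]\|+\|[J,S^*]\|\lesssim h^{1/2}.\tag{4.2}
$$

*Proof.* Fix $y$ and choose $c$ uniformly in $[0,L)$. Cut the line at the points $c+L\mathbf Z$, and move each $y_i$ into $[c,c+L)$ by a multiple of $L$. The result is $y+L\nu$, where we take $\nu\in\mathbf Z^n$ modulo $(1,\dots,1)$. The probability of a given class is $\chi(y+L\nu)^2$. Hence $\sum_\nu\chi(y+L\nu)^2=1$, and $J$ is an isometry.

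Take $y\in\Omega$ and extend $E$ periodically. The field of the moved configuration is $E(x)-E(c)$. By (2.4), the mean value of $W_0$ is
$$
\frac\pi L\int_0^L\!\!\int_0^L(E(x)-E(c))^2dx\,dc=2W_h(y).
$$
This proves (4.1).

The operator $e^{iwp_i}$ shifts $y_i$ by $w$. The random classes for $y$ and $y+we_i$ agree unless a cut separates $y_i$ from $y_i+w$. Since $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$,
$$
\sum_\nu\big(\chi(y+we_i+L\nu)-\chi(y+L\nu)\big)^2\le2|w|/L .
$$
This is the first bound in (4.2).

For the other two, put $\chi_w(y)=\chi(y_1+w,y)\le\chi(y)$, where $\chi$ on the right of the equality has $n+1$ arguments. The same interpretation gives
$$
\sum_\nu\chi_w(y+L\nu)^2=(1-|w|/L)_+,\qquad\sum_\nu(\chi-\chi_w)^2(y+L\nu)\le|w|/L .
$$
Let $\varphi_h(w)=\int\zeta(p)e^{ipw}dp$. Then $\varphi_0$ is a Schwartz function, and Poisson summation gives $\varphi_h(w)=\sum_{l\in\mathbf Z}(\pm1)^l\varphi_0(w+lL)$. The transform of $(SJ-JS)\psi$ at $(y_1+w,y)$ is
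$$
\big[\varphi_0(w)(\chi-\chi_w)(y)+(\varphi_0-\varphi_h)(w)\chi_w(y)\big]\hat\psi(y).
$$
For $|w|\le L$ we have $|\varphi_0-\varphi_h|(w)\lesssim(1+L-|w|)^{-2}$. Therefore
$$
\|[J,S]\|^2\lesssim\int\Big(|\varphi_0|^2\frac{|w|}L+|\varphi_0-\varphi_h|^2\Big(1-\frac{|w|}L\Big)_+\Big)dw\lesssim h .
$$

Finally, the transform of $(S^*J-JS^*)\psi$ at $y$ is
$$
\frac1{2\pi}\int_{\mathbf R}\overline{\varphi_0(w)}\,(\chi_w-\chi)(y)\,\hat\psi(y_1+w,y)\,dw .
$$
Apply Cauchy–Schwarz with weight $|\varphi_0|$, sum over $\nu$, and use periodicity in $w$. This gives
$$
\|[J,S^*]\|^2\lesssim L^{-1}\sup_w\sum_l|w+lL|\,|\varphi_0(w+lL)|\lesssim h.\qquad∎
$$

By Lemma 2.4, on states with $n^2\le2t$,
$$
\|[J,\mu_t(p_i)]\|+\|[J,Y_t]\|+\|[J,Z_t]\|\lesssim h^{1/2}t^C.\tag{4.3}
$$

**Lemma 4.2.** *For $\tau\ge1$ there are operators $O_h$, $h\ge0$, such that*
$$
\|O_h\|\lesssim\tau^C,\qquad\|O_0J-JO_h\|\lesssim h^{1/2}\tau^C,
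$$
*and for $u,v\in\mathcal H_h(2\tau)$ in the form domain,*
$$
|q_h(v,u)-W_h(v,u)-\langle v,O_hu\rangle|\lesssim h\tau^C\|v\|\|u\|.
$$

*Proof.* In (2.3) replace $1/p_i$ and $\sigma_h(p_i)$ by $\mu_\tau(p_i)$. This causes the stated error.

On $\mathcal H_h$, the map $A^a$ agrees with an operator $\tilde A^a$ consisting of $S^*$, a contraction with $T^a$, and a numerical factor at most $n$. On the support of $Au$ we have $1/\tau\le k\le1$, so $k^{-2}=\mu_\tau(k)^2$. For $g$ supported in this range,
$$
\int\rho^a(k)^*g^a(k)\,dk=\sum_iT_i^aS_i^*g^a,
$$
where $S_i^*$ merges $k$ with $p_i$. We can thus take
$$
O_h=\sum_i(\mathfrak m_i-\mathfrak c_i)\mu_\tau(p_i)+\tilde A^{a*}\mu_\tau(k)^2\tilde A^a+\Big(\sum_iT_i^aS_i^*\mu_\tau(k)^2\tilde A^a+\text{adjoint}\Big),
$$
compressed to the vectors in $\mathcal K_h$ with $n^2\le2\tau$. The bounds follow from (4.2) and (4.3), applied to one factor at a time. ∎

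**Lemma 4.3.** *For $g\in\mathcal H_0$ we have $\|\Pi J_h^*g\|\to\|g\|$ as $h\to0$.*

*Proof.* Suppose first that $g\in\mathcal K_0$ and that $\max y-\min y$ is bounded on the support of $\hat g$. For small $h$ the translates of this support by $L\nu$ are disjoint. Hence $\|J^*g\|=\|\chi\hat g\|\to\|g\|$, with the Plancherel normalization. By density, $\|J^*g\|\to\|g\|$ for all $g\in\mathcal K_0$.

For $g\in\mathcal H_0(t)$, (4.3) gives $\|(1-\Pi)J^*g\|\le\|(1-Z_t)J^*g\|\to0$. Such vectors are dense in $\mathcal H_0$. ∎

## 5 Resolvent and spectral estimates

**Theorem 5.1.** *There are $\gamma,C>0$ such that, for all $h=2/K$,*
$$
\|R_0J_h-J_hR_h\|_{\mathcal B(\mathcal H_h,\mathcal K_0)}\le Ch^\gamma .
$$

*Proof.* We may assume that $h$ is small. Let $f\in\mathcal H_h$ and $g\in\mathcal K_0$ be unit vectors, and put $\Phi=R_hf$ and $\Psi=R_0g$. We must estimate $\langle\Psi,Jf\rangle-\langle g,J\Phi\rangle$.

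Let $t=h^{-\alpha}$ and $\tau=t^\ell$. We fix $\ell\ge4$ large and then $\alpha>0$ small, so that the finitely many errors $t^C\tau^{-1/4}$ and $h^{1/4}\tau^C$ below are $O(t^{-s})$. We write $\approx$ for equality up to $O(t^{-s})$.

Take $v$ from Proposition 3.2, and set
$$
\tilde v=Z_tJ^*v,\qquad u=(1-\eta_\tau)\Phi,\qquad z=\Phi-u,\qquad\tilde u=Z_\tau Ju .
$$

*Step 1: reduction to the forms.* By (2.2) and (2.6), $q_h[u]+q_h[z]\lesssim1$ and $\|z\|\lesssim\tau^{-1/2}$. By (4.3),
$$
\|\tilde u-Ju\|\lesssim h^{1/2}\tau^C,\qquad\|\tilde v-J^*v\|\lesssim h^{1/2}t^C.\tag{5.1}
$$
Moreover, (2.8), (4.1), and (4.3) give $q_0[\tilde u]\lesssim1$. Therefore
$$
\begin{aligned}
\langle g,J\Phi\rangle&\approx\langle g,\tilde u\rangle=q_0(\Psi,\tilde u)\approx q_0(v,\tilde u),\\
\langle\Psi,Jf\rangle&\approx\langle\tilde v,f\rangle=q_h(\tilde v,u)+q_h(\tilde v,z).
\end{aligned}\tag{5.2}
$$

*Step 2: regularity of $\tilde v$.* A periodic, translation invariant multiplier $F(y)$ commutes with $J$ and $J^*$. Hence $\|FJ^*v\|\le\|1_\Omega Fv\|$.

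On $\Omega$ we have $h\|\hat E^a(0)\|\lesssim n$. So (2.4) and (2.5) give $\|W_h(y)\xi\|\lesssim n\|W_0(y)\xi\|$ there. Together with (2.9) and (5.1), this yields
$$
\|W_hJ^*v\|+\|W_h\tilde v\|\lesssim t^C,\qquad W_h[\tilde v-J^*v]\lesssim h^{1/2}t^C.\tag{5.3}
$$
Next take $F=(\rho^a(k)^*\rho^a(k))^{1/2}$ with $0<k\in h\mathbf Z$. By (2.5), $\|\rho(k)J^*v\|\lesssim kt^C$. With $\delta=\tau^{-1/2}$ we get
$$
\|1_{k\le\delta}\rho\tilde v\|_*\lesssim(\tau^{-1/4}+h^{1/4})t^C.\tag{5.4}
$$

*Step 3: $q_h(\tilde v,z)\approx0$.* Each of the first four terms of (2.3) is $\lesssim t^C\|z\|$. For the first three this follows from (5.3), from $\tilde v\in\mathcal H_h(2t)$, and from (3.1), respectively. In the fourth only $k>1/(2t)$ and $n^2\le2t$ occur, and $\|\rho(k)\|\lesssim n$.

Split the fifth term at $k=\delta$. The part $k\le\delta$ is controlled by (5.4) and $\|Az\|_*\lesssim1$. For $k>\delta$ use (3.1) with $1/\delta$ in place of $t$. This gives the bound $Ct^C\tau^{1/4}\|z\|\lesssim t^C\tau^{-1/4}$.

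*Step 4: comparison of the symbols.* Lemma 4.2, (5.1), and (5.3) give
$$
\begin{aligned}
q_0(v,\tilde u)&\approx\langle W_0v,Ju\rangle+\langle v,O_0Ju\rangle,\\
q_h(\tilde v,u)&\approx\langle v,JW_hu\rangle+\langle v,JO_hu\rangle .
\end{aligned}
$$
The second terms differ by $O(h^{1/2}\tau^C)$. By (2.4), the first terms differ by $\frac h2\langle\hat E^a(0)v,\hat E^a(0)Ju\rangle$. Since $W_h\ge0$, we have $\frac h2\hat E(0)^2\le W_0$ on $\Omega$. By (2.5) and (4.1), this difference is
$$
\lesssim h^{1/2}\|W_0v\|\,W_0[Ju]^{1/2}\lesssim h^{1/2}t^C .
$$
The two lines of (5.2) thus agree up to $O(t^{-s})$. Take $\gamma=\alpha s$. ∎

Since $R_h$ has finite rank, norm convergence of $J_hR_hJ_h^*$ to $R_0$ is impossible whenever $M_0^2$ has essential spectrum. The intertwining estimate is enough for the following conclusions.

**Theorem 5.2.** *Let $\gamma$ be as in Theorem 5.1.*

1. *There are $c,C>0$ such that every eigenvalue $\lambda\le ch^{-\gamma}$ of $M_h^2$ satisfies*
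$$\operatorname{dist}(\lambda,\sigma(M_0^2))\le C\lambda^2h^\gamma.$$
2. *For every $\lambda\in\sigma(M_0^2)$ we have $\operatorname{dist}(\lambda,\sigma(M_h^2))\to0$ as $h\to0$.*
3. *Let $\lambda$ be an isolated eigenvalue of $M_0^2$ of multiplicity $r<\infty$. Let $I\subset(0,\infty)$ be a compact interval with $\lambda$ in its interior and $I\cap\sigma(M_0^2)=\{\lambda\}$. For small $h$, the matrix $M_h^2$ has exactly $r$ eigenvalues in $I$, counted with multiplicity, and each is $\lambda+O(h^\gamma)$. The spectral projections $\mathsf E_h=1_I(M_h^2)\Pi$ satisfy*
$$\|J_h\mathsf E_hJ_h^*-\mathsf E_0\|=O(h^\gamma).$$

*The constants in part 3 may depend on $I$.*

*Proof.* 1. Apply Theorem 5.1 to a normalized eigenvector. As $J$ is an isometry, $\operatorname{dist}(1/\lambda,\sigma(R_0))\le Ch^\gamma$. If $Ch^\gamma\le1/(2\lambda)$, taking reciprocals gives the claim.

2. Choose a unit vector $g\in\mathcal H_0$ with $\|(R_0-1/\lambda)g\|\le\varepsilon$. The adjoint of the estimate in Theorem 5.1 gives
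$$
\|(R_h-1/\lambda)\Pi J^*g\|\le\varepsilon+Ch^\gamma .
$$
Now use Lemma 4.3.

3. By part 1, the endpoints of $I$ stay at a positive distance from $\sigma(M_h^2)$. Integrating the resolvent identity for $R_0$ and $R_h$ along a circle gives
$$
\|\mathsf E_0J-J\mathsf E_h\|_{\mathcal B(\mathcal H_h,\mathcal K_0)}=O(h^\gamma).
$$
Hence $\|(1-\mathsf E_0)J\mathsf E_h\|=O(h^\gamma)$, and $\operatorname{rank}\mathsf E_h\le r$ for small $h$. The adjoint estimate and Lemma 4.3 show that $\mathsf E_hJ^*$ is injective on the range of $\mathsf E_0$. So the ranks are equal.

For orthogonal projections of equal finite rank, $\|P-P'\|=\|(1-P)P'\|$. This gives the estimate for the projections, and part 1 gives the estimate for the eigenvalues. ∎

## 6 The exact rate for the 't Hooft equation

All preceding proofs remain valid if $A$ is replaced by zero, and the particle number is then conserved. Take $G=SO(2)$, $D=2$, $T^2=1$, $\mathfrak m=m^2$, and $n=2$. The resulting operator on $L^2(0,1)$ is
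$$
(H_0\phi)(x)=\frac{m^2\phi(x)}{x(1-x)}+\mathrm{p.v.}\!\int_0^1\frac{\phi(x)-\phi(y)}{(x-y)^2}\,dy .
$$
This is the 't Hooft operator. Its form controls the $H^{1/2}(0,1)$ norm, so its spectrum is discrete.

In the discretization $H_h$, the points $x,y$ range over $\{h/2,3h/2,\dots,1-h/2\}$ and the term $y=x$ is omitted. This is the matrix in [17, (8)], whose resolution parameter is $1/h$. We assume $0<m<1$ and define $\beta\in(0,\frac12)$ by
$$
m^2=1-\pi\beta\cot\pi\beta .
$$
Constants may now depend on the eigenvalue considered. The first lemma is a quantitative form of the endpoint behavior found in [11].

**Lemma 6.1.** *Let $H_0\phi=\lambda\phi$. There is a number $a$ such that, for $\beta<\sigma<1$ and integers $l\ge0$,*
$$
|\partial_x^l(\phi-ax^\beta)|\le C_{l,\sigma}x^{\sigma-l},\qquad0<x\le\tfrac34 .
$$
*If $\phi\ge0$ and $\phi\not\equiv0$, then $a>0$.*

*Proof.* Extend $\phi$ by zero to $(0,\infty)$ and put $x=e^\theta$. Consider the form
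$$
m^2\int_0^\infty|f|^2\frac{dx}x+\frac12\int_0^\infty\!\!\int_0^\infty\frac{|f(x)-f(y)|^2}{(x-y)^2}\,dx\,dy .
$$
In the variable $\theta$ it belongs to the multiplier $P(\partial_\theta)$, where $P(z)=m^2-1+\pi z\cot\pi z$. Thus $\phi\in H^{1/2}(\mathbf R_\theta)$ and $F=P(\partial_\theta)\phi\in H^{-1/2}$. For $\theta<0$ the eigenvalue equation says
$$
F=x\Big(\lambda+\frac{1-m^2}{1-x}\Big)\phi.\tag{6.1}
$$
Hence $e^{-\sigma\theta}F$ is bounded in $H^{-1/2}$ for $0\le\sigma\le1$.

The expansion $\pi z\cot\pi z=1+\sum_{j\ge1}2z^2/(z^2-j^2)$ shows that the only zeros of $P$ in $|\operatorname{Re}z|<1$ are the simple zeros $\pm\beta$. Moving the Mellin inversion contour from $\operatorname{Re}z=0$ to $\operatorname{Re}z=\sigma$ gives
$$
\phi=ax^\beta+x^\sigma\phi_\sigma,\qquad\phi_\sigma=P(\sigma+\partial_\theta)^{-1}e^{-\sigma\theta}F .
$$
The multipliers $P(\partial_\theta)^{-1}$ and $P(\sigma+\partial_\theta)^{-1}$ have order $-1$, and their kernels agree with Schwartz functions away from the origin. Induction using (6.1) shows that $\phi$ and $\phi_\sigma$ lie in every Sobolev space on $(-\infty,-\varepsilon)$, for each $\varepsilon>0$. This proves the estimate.

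Suppose $a=0$. Then $P(\sigma)\int e^{-\sigma\theta}\phi\,d\theta=\int e^{-\sigma\theta}F\,d\theta$ for $\beta<\sigma<1$. The right side stays bounded as $\sigma\uparrow1$, by (6.1) and $\phi=O(x^{3/4})$. If $0\le\phi\not\equiv0$, the left side tends to $-\infty$, a contradiction. ∎

For $x\in h(\mathbf N-\frac12)$ define the quadrature error
$$
e_h[f](x)=h\sum_{\substack{y\in h(\mathbf N-1/2)\\y\ne x}}\frac{f(x)-f(y)}{(x-y)^2}-\mathrm{p.v.}\!\int_0^\infty\frac{f(x)-f(y)}{(x-y)^2}\,dy .
$$

**Lemma 6.2.** *Let $0<\sigma<1$. Let $f$ be locally absolutely continuous on $(0,\infty)$, with $|f^{(l)}(y)|\lesssim y^{\sigma-l}$ on $(0,\frac34]$ for $l\le3$, and $\int_{3/4}^\infty|f'|y^{-2}dy<\infty$. Then $|e_h[f](x)|\lesssim hx^{\sigma-2}$ for $x\le\frac12$. Moreover,*
$$
e_h[y^\beta](x)\le-\tfrac\beta{12}\,hx^{\beta-2}.\tag{6.2}
$$

*Proof.* Let $F(y)$ be the integrand. The interval $(0,2x)$ is a union of cells and is symmetric about $x$. On it we may therefore replace $F$ by $F_1(y)=F(y)+f'(x)/(y-x)$. The variation of $F_1$ on $(0,2x)$, the value $|F_1(x)|$, and the variation of $F$ on $(2x,\infty)$ are all $\lesssim x^{\sigma-2}$. The error of the midpoint rule is at most $h$ times the variation, which proves the first bound.

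By homogeneity, it suffices to prove (6.2) for $h=1$ and all $x\in\mathbf N-\frac12$. Here
$$
F_1(y)=\beta(1-\beta)\int_0^1(1-u)(x+u(y-x))^{\beta-2}du
$$
is convex, so its midpoint sum does not exceed its integral. Since the node $x$ is omitted, the interval $(0,2x)$ contributes at most $-F_1(x)\le-\frac\beta4x^{\beta-2}$.

For $y>x$, the function
$$
-F(y)=\frac\beta{y-x}\int_0^1(x+u(y-x))^{\beta-1}du
$$
is completely monotone and tends to zero. By Bernstein's theorem it is a positive superposition of functions $e^{-\kappa y}$, $\kappa>0$. We have $1/\kappa-1/(2\sinh(\kappa/2))\le\kappa/24$, which follows from $\sinh u\le ue^{u^2/6}$. Therefore $(2x,\infty)$ contributes at most
$$
\tfrac1{24}|F'(2x)|\le\tfrac1{12}(2^\beta-1)x^{\beta-3}\le\tfrac\beta6x^{\beta-2}.
$$
Adding the two contributions gives (6.2). ∎

**Theorem 6.3.** *Let $0<m<1$, and let $\lambda_{1,h}\le\lambda_{2,h}\le\dots$ be the eigenvalues of $H_h$. For every $j$,*
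$$
\lambda_{j,h}=\lambda_{j,0}+O(h^{2\beta}).
$$
*The exponent is exact: there are $c,C>0$ such that, for small $h$,*
$$
ch^{2\beta}\le\lambda_{1,0}-\lambda_{1,h}\le Ch^{2\beta}.
$$

*Proof.* By Theorem 5.2, $\lambda_{j,h}\to\lambda=\lambda_{j,0}$. Let $\phi$ be a normalized eigenfunction for $\lambda$, restrict it to the grid, and put $r=(H_h-\lambda)\phi$. For $x\le\frac12$ we have $r=e_h[\phi]+O(h)$. Lemmas 6.1 and 6.2 give
$$
r(x)=a\,e_h[y^\beta](x)+O(hx^{-5/4})=O(hx^{\beta-2}).\tag{6.3}
$$
The same holds at the other endpoint, by reflection. Since $\beta<\frac12$ and $H_h\ge m^2/(x(1-x))$,
$$
|\langle r,\phi\rangle|\lesssim h^{2\beta},\qquad\langle r,H_h^{-1}r\rangle\lesssim h\sum_xx(1-x)|r(x)|^2\lesssim h^{2\beta}.
$$

Let $\mathsf E_h$ be as in Theorem 5.2. Then $(1-\mathsf E_h)\phi=(H_h-\lambda)^{-1}(1-\mathsf E_h)r$. So both $\|(1-\mathsf E_h)\phi\|^2$ and $|\langle r,(1-\mathsf E_h)\phi\rangle|$ are $O(h^{2\beta})$. Thus
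$$
\langle\mathsf E_h\phi,(H_h-\lambda)\mathsf E_h\phi\rangle=O(h^{2\beta}),\qquad\|\mathsf E_h\phi\|\to1,
$$
uniformly on the unit sphere of the eigenspace. As the dimensions agree, $\phi\mapsto\mathsf E_h\phi$ maps the eigenspace onto the range of $\mathsf E_h$. This proves the upper bounds.

For $j=1$ we may take $\phi\ge0$, so $a>0$ at both endpoints. By (6.2) and (6.3),
$$
\langle r,\phi\rangle\le-ch^{2\beta}+O\big(h^{\beta+3/4}+h|\log h|\big).
$$
The remainder is $o(h^{2\beta})$. The variational bound $\lambda_{1,h}\le\lambda+\langle r,\phi\rangle/\|\phi\|^2$, with the discrete norm, completes the proof. ∎

Since $\beta\to0$ as $m\to0$, no convergence exponent for the 't Hooft equation can be uniform in the mass.
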